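\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{oss}[teor]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\step}[2]{\par\medskip\noindent\emph{Step #1: #2.}\par\nobreak\smallskip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Rea}{Re}

\title{Trapped modes at every angle for clamped plates\\ and Stokes flow in a broken strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dirichlet Laplacian in a strip broken at any angle has an eigenvalue below its essential spectrum. We prove that the same holds, at every angle, for the buckling problem, for the Stokes operator, and for the clamped plate and its polyharmonic analogues of all orders. For buckling and Stokes flow, a weak bend traps at least two modes.
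\end{abstract}

\section{Introduction}

Let $\theta\in(0,\pi)$, set $c=\cos(\theta/2)$ and $\sigma=\sin(\theta/2)$, and let $\gamma(s)=(cs,\sigma|s|)$, $s\in\R$, be a broken line turning by the angle $\theta$. By a \emph{broken strip} $\Om$ we mean either of the sets
\[
\Om_\theta=\{x\in\R^2:\dist(x,\gamma)<1\}\quad\subset\quad
V_\theta=\{x\in\R^2:\big|cx_2-\sigma|x_1|\big|<1\},
\]
whose outer corner is rounded and sharp, respectively. The choice $\theta=\pi/2$ gives the L-shaped strip. We consider the buckling problem and the Stokes problem
\[
\begin{cases}
\Delta^2v=-\La\Delta v&\text{in }\Om,\\[3pt]
v=\partial_\nu v=0&\text{on }\partial\Om,
\end{cases}
\qquad\qquad
\begin{cases}
-\Delta\mathbf u+\nabla\Pi=\La\mathbf u,\quad\divv\mathbf u=0&\text{in }\Om,\\[3pt]
\mathbf u=0&\text{on }\partial\Om,
\end{cases}
\]
and, for an integer $m\ge1$, the vibration problem
\[
\begin{cases}
(-\Delta)^mv=\Gamma v&\text{in }\Om,\\[3pt]
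v=\partial_\nu v=\dots=\partial_\nu^{m-1}v=0&\text{on }\partial\Om,
\end{cases}
\]
which for $m=2$ describes a clamped plate. The buckling and Stokes problems have the same spectrum (Remark~\ref{stokes}). The bottoms of the spectra are
\[
\La(\Om)=\inf_{v\in H^2_0(\Om)}\frac{\int_\Om(\Delta v)^2\,dx}{\int_\Om|\nabla v|^2\,dx}
\qquad\text{and}\qquad
\Gamma_m(\Om)=\inf_{v\in H^m_0(\Om)}\frac{\int_\Om|D^mv|^2\,dx}{\int_\Om v^2\,dx}.
\]
In each case the numerator defines a self-adjoint operator in the Hilbert space normed by the denominator. The question is whether the corner traps a mode, that is, whether these numbers lie strictly below their values on the straight strip $H=\R\times(-1,1)$.

For the Laplacian the answer is yes. This was proved in \cite{ESS} for the right angle and in \cite{ABGM} for every angle (see also \cite{DLR}, and \cite{ES,GJ} for smooth bends). When $\theta$ is small there is exactly one eigenvalue below the essential spectrum \cite{NS}. Existence at every angle is also known for the fractional Laplacian of order less than two \cite{BM}.

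Less is known for systems and for higher order. For a clamped elastic strip, Nazarov \cite{N} obtains eigenvalues only at extreme angles and explains why the scalar methods fail. For clamped plates, Bakharev and Nazarov \cite{BN} treat the T-shaped junction. To our knowledge the case of a single corner of arbitrary angle has remained open, for plates and for Stokes flow. An inscribed disk settles only sharp corners: in the L-shaped strip it gives $\La(\Om)\le10.7$ and $\Gamma_2(\Om)\le55.4$, while $\La(H)\approx9.27$ and $\Gamma_2(H)\approx31.29$. We prove the following.

\begin{teor}\label{mainB}
Let $\theta\in(0,\pi)$ and let $\Om$ be a broken strip. The essential spectrum of the buckling problem, and of the Stokes operator, starts at $\La(H)$, and
\[
\La(\Om)<\La(H).
\]
In particular, $\La(\Om)$ is an isolated eigenvalue of finite multiplicity. If $\theta\le\pi/4$, there are at least two eigenvalues below $\La(H)$, counted with multiplicity.
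\end{teor}

\begin{teor}\label{mainV}
Let $m\ge1$, let $\theta\in(0,\pi)$ and let $\Om$ be a broken strip. The essential spectrum of the vibration problem starts at $\Gamma_m(H)$, and
\[
\Gamma_m(\Om)<\Gamma_m(H).
\]
In particular, $\Gamma_m(\Om)$ is an isolated eigenvalue of finite multiplicity.
\end{teor}

For $m=1$ one can start from the transverse ground states of the two arms, glued along the bisector. This function has a kink, so it is not admissible for $m\ge2$. We use instead the test functions
\begin{equation}\label{test}
v_f(x)=\int_\R f(s)\,k\big(x-\gamma(s)\big)\,ds,
\end{equation}
where $k$ is a radial function supported in the unit disk. It is chosen so that, on a straight line, \eqref{test} reproduces the lowest mode of $H$. The contribution of the corner to the energy of $v_f$ can then be computed exactly. For buckling and Stokes flow the lowest mode of $H$ oscillates along the strip, so $f$ must oscillate too. Its two possible phases give the two eigenvalues.

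Finally, we note that the energy of $v_f$ is a double integral along $\gamma$ of a function of the chord length. Comparing such an integral with its value on a straight line is the method of Exner and Ichinose \cite{EI} for leaky wires. Their kernel is monotone, whereas ours changes sign.

\section{Computations for the Straight Strip}

We write $\hat v(\zeta)=\int v(x)e^{-i\zeta\cdot x}dx$ and extend all functions by zero. To treat both problems at once, we set
\[
p(t)=t^m-\Gamma_m(H)\quad\text{(vibration)},\qquad\qquad
p(t)=t\big(t-\La(H)\big),\quad m=2\quad\text{(buckling)}.
\]
For $v\in H^m(\R^2)$, $\phi\in H^m_0(-1,1)$ and $\xi\in\R$, let
\[
Q(v)=\frac1{4\pi^2}\int_{\R^2}p(|\zeta|^2)|\hat v|^2\,d\zeta,\qquad\qquad
q_\xi(\phi)=\frac1{2\pi}\int_\R p(\xi^2+\eta^2)|\hat\phi(\eta)|^2\,d\eta.
\]
Thus $Q(v)<0$ exactly when the Rayleigh quotient of $v$ is below the value for $H$. In both cases there are a number $a\ge0$ and a nonzero real even function $h\in H^m_0(-1,1)\cap C^\infty([-1,1])$ such that
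\begin{equation}\label{threshold}
q_\xi\ge0\quad\text{for every }\xi\in\R,\qquad\qquad q_a(h)=0.
\end{equation}

For vibration, $(\xi^2+\eta^2)^m\ge\eta^{2m}$. Hence $\Gamma_m(H)$ is the first eigenvalue of the clamped interval, and we take $a=0$ and $h$ the corresponding eigenfunction. Boggio's Green function is positive, so this eigenvalue is simple and $h$ can be taken even and positive (see \cite{GGS}).

For buckling the frequency $a$ is not zero. This fact, and the use of cut-off oscillating profiles to approach $\La(H)$, are due to Acampora, Cristoforoni, Nitsch and Trombetti \cite{ACNT1}; the underlying ODE also appears in \cite{BP}. By \cite[Theorem 1.1 and Section 2.1]{ACNT2},
\[
\La(H)=\min_{\xi\ge0}\La_\xi,\qquad
\La_\xi:=\min_{\phi\in H^2_0(-1,1)}\frac{\int(\phi''-\xi^2\phi)^2}{\int\big((\phi')^2+\xi^2\phi^2\big)}=\xi^2+\omega_\xi^2,
\]
where $\omega_\xi\in(\pi/2,\pi]$ solves $\omega_\xi\tan\omega_\xi=-\xi\tanh\xi$. With $b=\xi\tanh\xi$, implicit differentiation gives
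\[
\frac{d\La_\xi}{d\xi}=\frac{2b(b-1)\La_\xi}{\xi(\omega_\xi^2+b^2-b)}.
\]
So the minimum is attained at $b=1$, as in \cite[Theorem 1.2]{ACNT2}, and \eqref{threshold} holds with
\begin{equation}\label{mode}
a\tanh a=1,\qquad\omega\tan\omega=-1,\qquad\La(H)=a^2+\omega^2,\qquad
h(y)=\frac{\cosh ay}{\cosh a}-\frac{\cos\omega y}{\cos\omega},
\end{equation}
where $\omega=\omega_a$. Numerically, $a^2=1.4392\ldots$ and $\omega^2=7.8309\ldots$ We will only use
\begin{equation}\label{numbers}
a^2<1.44,\qquad\La(H)>9.27.
\end{equation}

We now construct $k$, in both cases. Since $\hat h$ is even and entire, there is an entire function $K$, real on $\R$, with $\hat h(\eta)=K(a^2+\eta^2)$. We put
\[
P(t)=-p(t)K(t)^2,\qquad\qquad T(\xi)=-\frac1{2\pi}\int_\R P(\xi^2+\eta^2)\,d\eta.
\]
We also fix a standard radial mollifier $\varphi_\varepsilon$ on $\R^2$, supported in $\{|x|\le\varepsilon\}$.

\begin{lemma}\label{kernel}
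The following hold.
\begin{enumerate}
\item[(i)] There is a real radial $k\in L^2(\R^2)$, supported in $\{|x|\le1\}$, with $\hat k(\zeta)=K(|\zeta|^2)$.
\item[(ii)] Let $W_\varepsilon(|x|)$ be the inverse Fourier transform of $-P(|\zeta|^2)\hat\varphi_\varepsilon(\zeta)^2$, with $W_\varepsilon$ extended evenly to $\R$. As $\varepsilon\to0$, $W_\varepsilon$ converges in $L^2(\R)$ to a function $W$ supported in $[-2,2]$, and $\widehat W=T$.
\item[(iii)] $0\le T(\xi)\le C\min\{(\xi-a)^2,(\xi+a)^2\}$ for every $\xi\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating by parts $m+1$ times gives $|\hat h(\eta)|\le C(1+|\eta|)^{-m-1}e^{|\Ima\eta|}$ for $\eta\in\mathbb C$. In particular, for $t\ge0$,
\begin{equation}\label{decay}
|K(t)|\le C(1+t)^{-(m+1)/2},\qquad|P(t)|\le C(1+t)^{-1}.
\end{equation}
If $\zeta\in\mathbb C^2$ and $\eta^2=\zeta_1^2+\zeta_2^2-a^2$, then
\[
2(\Ima\eta)^2=|\eta^2|-\Rea\eta^2\le2|\Ima\zeta|^2+2a^2.
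\]
Hence $|K(\zeta_1^2+\zeta_2^2)|\le Ce^{|\Ima\zeta|}$, and (i) follows from the Paley--Wiener theorem.

The function $W_\varepsilon(|x|)=p(-\Delta)(k*k*\varphi_\varepsilon*\varphi_\varepsilon)(x)$ is smooth and supported in $\{|x|\le2+2\varepsilon\}$. Its restriction to the first axis has Fourier transform
\[
-\frac1{2\pi}\int_\R P(\xi^2+\eta^2)\hat\varphi_\varepsilon(\xi,\eta)^2\,d\eta.
\]
By \eqref{decay} this is bounded by $C(1+|\xi|)^{-1}$ and tends to $T(\xi)$. Dominated convergence gives (ii).

For fixed real $\xi$, the same bounds show that $\eta\mapsto K(\xi^2+\eta^2)$ is the Fourier transform of some $h_\xi\in H^m(\R)$ supported in $[-1,1]$. Thus $h_\xi\in H^m_0(-1,1)$, and $h_{\pm a}=h$. By \eqref{threshold}, $T(\xi)=q_\xi(h_\xi)\ge0$ and $T(\pm a)=0$. Since $T''$ is bounded by (ii), we get (iii).
\end{proof}

The corner will be seen through the function $A$ defined by
\begin{equation}\label{defA}
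A(\xi^2)=-2\pi\int_0^2W(r)\cos(\xi r)\,r\,dr.
\end{equation}
Writing the Fourier transform of $W_\varepsilon(|x|)$ in polar coordinates and letting $\varepsilon\to0$, we find
\[
P(\xi^2)=-2\pi\int_0^2W(r)J_0(\xi r)\,r\,dr.
\]
Recall that $\int_{-\pi/2}^{\pi/2}\cos(z\cos\psi)\,d\psi=\pi J_0(z)$ and $\int_0^1J_0(z\sqrt{1-y^2})\,dy=\sin z/z$. These give, for $\tau\ge0$,
\begin{equation}\label{abel}
\int_{-\pi/2}^{\pi/2}A(\tau\cos^2\psi)\,d\psi=\pi P(\tau),\qquad
\int_0^1A(\tau y^2)\,dy=\int_0^1P\big(\tau(1-y^2)\big)\,dy.
\end{equation}
Multiplying the second identity by $\xi=\sqrt\tau$ and differentiating in $\xi$, we obtain
\begin{equation}\label{inverse}
A(\tau)=\int_0^1g\big(\tau(1-y^2)\big)\,dy,\qquad\text{where }g(t)=P(t)+2tP'(t).
\end{equation}

For vibration we will only need $A(0)=P(0)$. For buckling we need the following estimates, in which
\[
F(\tau)=\tau A(\tau),\qquad\qquad\bar P=\int_0^1A(a^2y^2)\,dy.
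\]

\begin{lemma}\label{estimates}
In the buckling case:
\begin{enumerate}
\item[(i)] $A$ is positive and increasing on $(0,a^2]$, and $A(a^2)\le2P(a^2)$;
\item[(ii)] $F'>0$ on $(0,2.4]$, and $F'\ge2\bar P$ on $[a^2,1.69]$;
\item[(iii)] $P(\kappa a^2)\ge1.23\,P(a^2)$ for $5/3\le\kappa\le3$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof $\La=\La(H)$.

\step{1}{A product formula for $P$}
From \eqref{mode}, with $t=a^2+\eta^2$,
\[
K(t)=\frac{2\La N}{t(\La-t)},\qquad N=\cos\eta+\eta\sin\eta.
\]
As a function of $\eta^2$, $N$ is entire of order $1/2$. Its zeros are the eigenvalues of the self-adjoint problem $-u''=\eta^2u$, $u'(0)=0$, $u'(1)=u(1)$. They are therefore real, and they are simple because $dN/d(\eta^2)=\frac12\cos\eta$. They are $-a^2$, $\omega^2$ and $\eta_j^2$ for $j\ge2$, where $\eta_j\in((j-\frac12)\pi,j\pi)$ satisfies
\[
\eta_j=j\pi-\arctan(1/\eta_j)>j\pi-0.22.
\]
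Let $t_j=a^2+\eta_j^2$. By Hadamard's theorem, up to a positive factor that plays no role,
\[
P(t)=t\Big(1-\frac t\La\Big)\prod_{j\ge2}\Big(1-\frac t{t_j}\Big)^2.
\]
Hence $tP'=(1-z)P$, where
\[
z=t\ell(t),\qquad\ell(t)=\frac1{\La-t}+\sum_{j\ge2}\frac2{t_j-t}.
\]
For $0\le t\le3a^2$ we have $t_j-t\ge(j\pi-0.22)^2-2.88\ge\pi^2(j-0.15)^2>33$, so that
\begin{equation}\label{tail}
\sum_{j\ge2}\frac2{t_j-t}\le\frac2{\pi^2}\Big(\frac1{1.85^2}+\int_{2.5}^\infty\frac{dx}{(x-0.15)^2}\Big)<0.15.
\end{equation}
On this interval, therefore,
\[
0<\ell\le\frac1{9.27-t}+0.15,\qquad\qquad0<\ell'\le\frac1{(9.27-t)^2}+0.005,
\]
which yields the following bounds:
\[
\begin{array}{c|ccc}
&t\le1.44&t\le1.69&t\le2.4\\\hline
z&\le0.40&\le0.48&\le0.71\\
2t^2\ell'&\le0.09&\le0.13&\le0.31
\end{array}
\]

\step{2}{Proof of (i) and (ii)}
Differentiating $tP'=(1-z)P$, we find
\[
g=(3-2z)P,\qquad tg'=(3-7z+2z^2-2t^2\ell')P,\qquad(tg)'=(6-9z+2z^2-2t^2\ell')P.
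\]
The polynomials in $z$ are decreasing for $z\le1$.

By the first column, $g$ is positive and increasing on $(0,a^2]$. On the same interval $g/t=(3-2z)P/t$ is a product of positive decreasing functions. By \eqref{inverse}, $A$ is positive and increasing there, and $A(\tau)/\tau$ is decreasing. Then \eqref{abel} gives
\[
\pi P(a^2)\ge A(a^2)\int_{-\pi/2}^{\pi/2}\cos^2\psi\,d\psi=\frac\pi2A(a^2),
\]
which proves (i).

By \eqref{inverse}, $F'(\tau)$ is the integral over $y\in(0,1)$ of $(tg)'$ evaluated at $t=\tau(1-y^2)$. The third column gives $(tg)'>0$ on $(0,2.4]$. The second gives $(tg)'\ge2P$ on $[0,1.69]$, where $P$ is increasing because $z<1$. Together with the second identity in \eqref{abel}, this proves (ii).

\step{3}{Proof of (iii)}
By \eqref{numbers} and \eqref{tail}, for $1\le\kappa\le3$,
\[
\frac{P(\kappa a^2)}{P(a^2)}\ge\kappa\big(1-0.184(\kappa-1)\big)e^{-0.216(\kappa-1)}.
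\]
The right-hand side is log-concave. It equals $1.266\ldots$ at $\kappa=5/3$ and $1.2309\ldots$ at $\kappa=3$.
\end{proof}

\section{Proof of the main results}

We begin with two standard facts, whose short proofs we include.

\begin{oss}\label{stokes}
The map $v\mapsto\mathbf u=(-\partial_2v,\partial_1v)$ is a bijection from $H^2_0(\Om)$ onto the divergence-free fields in $H^1_0(\Om)^2$. Indeed, such a field, extended by zero, has a stream function $v$ which is constant on each of the two components of $\R^2\setminus\Om$. The difference of the two constants is the flux through any vertical cross-section. It vanishes because $\mathbf u\in L^2$ and the cross-sections have bounded length. Since $\int|\nabla\mathbf u|^2=\int(\Delta v)^2$ and $\int|\mathbf u|^2=\int|\nabla v|^2$, the Stokes and buckling operators are unitarily equivalent.
\end{oss}

\begin{lemma}\label{essential}
The bottom of the essential spectrum in $\Om$ is $\La(H)$ for buckling and $\Gamma_m(H)$ for vibration.
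\end{lemma}

\begin{proof}
Denote this value by $\mu_*$. The arms contain infinitely many disjoint rectangles of width $2$ and of any prescribed length. By the min--max principle, the bottom of the essential spectrum is at most $\mu_*$.

Suppose that some $\mu<\mu_*$ belongs to the essential spectrum. Then there is an orthonormal sequence $v_j$ with $Q(v_j)\to\mu-\mu_*<0$, and $v_j\rightharpoonup0$ in $H^m_0(\Om)$. Choose smooth functions of $x_1$ with $\chi_-^2+\chi_0^2+\chi_+^2=1$, such that $\chi_0$ has compact support and each $\chi_\pm$ vanishes in $\Om$ outside the straight part of one arm.

The difference $Q(v_j)-\sum_iQ(\chi_iv_j)$ is an integral over a fixed bounded set. Each of its terms contains a derivative of $v_j$ of order less than $m$, so it tends to zero by Rellich's theorem. For the same reason $\liminf Q(\chi_0v_j)\ge0$. Finally $Q(\chi_\pm v_j)\ge0$, because these functions are supported in straight strips. Hence $\liminf Q(v_j)\ge0$, a contradiction.
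\end{proof}

It remains to find functions on which $Q$ is negative. Fix an even $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Let $v_L^+$ and $v_L^-$ be given by \eqref{test} with
\[
f(s)=\chi(s/L)\cos as\qquad\text{and}\qquad f(s)=\chi(s/L)\sin as,
\]
respectively. Then $v_L^+$ is even and $v_L^-$ is odd in $x_1$.

\begin{prop}[Energy of a corner]\label{corner}
For every $\theta\in(0,\pi)$ we have $v_L^\pm\in H^m_0(\Om_\theta)$ and
\[
\lim_{L\to\infty}Q(v_L^\pm)=-\frac{S\pm D}{2\pi},
\]
where
\[
S=\frac1{\sin\theta}\int_{-\theta/2}^{\theta/2}A\Big(\frac{a^2\cos^2\psi}{c^2}\Big)d\psi-A(a^2),\qquad
D=\frac1{\sin\theta}\int_{-\theta/2}^{\theta/2}A\Big(\frac{a^2\sin^2\psi}{\sigma^2}\Big)d\psi-\int_0^1A(a^2y^2)\,dy.
\]
\end{prop}

\begin{proof}
\step{1}{An exact formula}
Let $f$ be real, bounded and compactly supported. Then $v_f\in L^2(\R^2)$ has compact support in $\overline{\Om_\theta}$. By Plancherel's theorem,
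\begin{equation}\label{double}
Q(v_f*\varphi_\varepsilon)=\iint_{\R^2}W_\varepsilon\big(|\gamma(s)-\gamma(s')|\big)f(s)f(s')\,ds\,ds'.
\end{equation}
If $s$ and $s'$ have the same sign, the chord has length $|s-s'|$. If $s=\alpha>0$ and $s'=-\beta<0$, we write the chord in polar coordinates:
\[
\gamma(\alpha)-\gamma(-\beta)=\big(c(\alpha+\beta),\sigma(\alpha-\beta)\big)=(r\cos\psi,r\sin\psi).
\]
The quadrant $\alpha,\beta>0$ corresponds to $r>0$, $|\psi|<\theta/2$, and
\begin{equation}\label{jacobian}
d\alpha\,d\beta=\frac{r\,dr\,d\psi}{\sin\theta}.
\end{equation}
By Lemma~\ref{kernel}(ii), the right-hand side of \eqref{double} therefore converges as $\varepsilon\to0$. Since $p(t)\ge t^m/2-C$, it follows that $v_f\in H^m(\R^2)$. The set $\Om_\theta$ lies between two Lipschitz graphs, so $v_f\in H^m_0(\Om_\theta)$. Passing to the limit, and adding and subtracting the integral for a straight line, we obtain
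\begin{equation}\label{exact}
Q(v_f)=\frac1{2\pi}\int_\R T|\hat f|^2\,d\xi
+2\int_0^\infty\!\!\int_0^\infty\big[W(r)-W(\alpha+\beta)\big]f(\alpha)f(-\beta)\,d\alpha\,d\beta.
\end{equation}

\step{2}{The limit $L\to\infty$}
For our two choices of $f$,
\[
|\hat f(\xi)|^2\le L^2|\hat\chi(L(\xi-a))|^2+L^2|\hat\chi(L(\xi+a))|^2.
\]
By Lemma~\ref{kernel}(iii), the first term in \eqref{exact} is $O(1/L)$. The bracket in the second term vanishes unless $\alpha+\beta\le2/c$. For $L\ge2/c$ we may thus replace $2f(\alpha)f(-\beta)$ by
\[
\cos\big(a(\alpha+\beta)\big)\pm\cos\big(a(\alpha-\beta)\big).
\]
Recall that $\alpha+\beta=r\cos\psi/c$ and $\alpha-\beta=r\sin\psi/\sigma$. By \eqref{jacobian} and \eqref{defA}, the term with $W(r)$ gives $-1/(2\pi)$ times the two integrals in $\psi$ that appear in $S\pm D$. For the other term,
\begin{align*}
\iint W(\alpha+\beta)\cos\big(a(\alpha+\beta)\big)\,d\alpha\,d\beta&=\int_0^2W(r)\cos(ar)\,r\,dr=-\frac{A(a^2)}{2\pi},\\
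\iint W(\alpha+\beta)\cos\big(a(\alpha-\beta)\big)\,d\alpha\,d\beta&=\int_0^1\!\!\int_0^2W(r)\cos(ayr)\,r\,dr\,dy=-\frac1{2\pi}\int_0^1A(a^2y^2)\,dy.\qedhere
\end{align*}
\end{proof}

When $a=0$ the sign of the limit is immediate.

\begin{proof}[Proof of Theorem~\ref{mainV}]
Here $a=0$, so $S=D=(\theta/\sin\theta-1)A(0)$, and $A(0)=P(0)=\Gamma_m(H)\hat h(0)^2$. Therefore
\[
\lim_{L\to\infty}Q(v_L^+)=-\frac{\Gamma_m(H)}\pi\Big(\frac\theta{\sin\theta}-1\Big)\Big(\int_{-1}^1h\,dy\Big)^2<0,
\]
because $h>0$. Thus $\Gamma_m(\Om)\le\Gamma_m(\Om_\theta)<\Gamma_m(H)$, and Lemma~\ref{essential} concludes the proof.
\end{proof}

For buckling, the sign depends on the behaviour of $A$ on the whole interval $[0,a^2/c^2]$. We use the test functions $v_L^\pm$ when $c^2\ge1/3$, and a disk for sharper corners.

\begin{prop}[Moderate bends]\label{moderate}
In the buckling case, $D\ge0$ for every $\theta$. If $c^2\ge1/3$, then $S>0$. If $\theta\le\pi/4$, then $S>D$.
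\end{prop}

\begin{proof}
The substitution $y=\sin\psi/\sigma$ gives
\[
D=\int_0^1A(a^2y^2)\Big(\frac1{c\sqrt{1-\sigma^2y^2}}-1\Big)dy.
\]
Hence, by Lemma~\ref{estimates}(i),
\begin{equation}\label{boundD}
0\le D\le\bar P\tan^2(\theta/2).
\end{equation}
To estimate $S$, let $\kappa=1/c^2$ and $\tau(\psi)=\kappa a^2\cos^2\psi$. For $|\psi|<\theta/2$ we have $a^2<\tau\le\kappa a^2$.

\step{1}{The range $\kappa\le5/3$}
We have $\int_{-\theta/2}^{\theta/2}a^2\tau^{-1}d\psi=2c^2\tan(\theta/2)=\sin\theta$. Consequently
\[
S=\frac1{\sin\theta}\int_{-\theta/2}^{\theta/2}\frac{F(\tau)-F(a^2)}\tau\,d\psi.
\]
Since $\kappa a^2\le2.4$, Lemma~\ref{estimates}(ii) gives $S>0$.

If $\theta\le\pi/4$, then $\kappa a^2\le1.69$, and the same lemma gives $S\ge2\bar P(\theta/\sin\theta-1)$. With $w=\tan(\theta/2)$, so that $w^2<1/2$,
\[
\frac\theta{\sin\theta}=(1+w^2)\frac{\arctan w}w\ge(1+w^2)\Big(1-\frac{w^2}3\Big)>1+\frac{w^2}2.
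\]
Thus $S>\bar Pw^2\ge D$ by \eqref{boundD}.

\step{2}{The range $5/3\le\kappa\le3$}
We use the first identity in \eqref{abel}, and substitute $y=\sqrt\kappa\cos\psi$ where $\theta/2<|\psi|<\pi/2$. This gives
\[
\int_{-\theta/2}^{\theta/2}A(\tau)\,d\psi=\pi P(\kappa a^2)-\pi\int_0^1A(a^2y^2)\sqrt{\frac{1-y^2}{\kappa-y^2}}\,d\rho(y),
\qquad d\rho=\frac2\pi\frac{dy}{\sqrt{1-y^2}}.
\]
The measure $\rho$ is a probability measure on $(0,1)$. The function $A(a^2y^2)$ is increasing, and its mean is $P(a^2)$ by \eqref{abel}. The square root is decreasing, and its mean is $\frac2\pi\arcsin c=1-\theta/\pi$. By Chebyshev's integral inequality, the subtracted term is at most $(\pi-\theta)P(a^2)$. Lemma~\ref{estimates}(i) and (iii) now give
\[
S\sin\theta\ge\pi P(\kappa a^2)-(\pi-\theta+2\sin\theta)P(a^2)\ge\big(0.23\,\pi+\theta-2\sin\theta\big)P(a^2).
\]
This is positive, because $2\sin\theta-\theta\le\sqrt3-\pi/3<0.69$ and $0.23\,\pi>0.72$.
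\end{proof}

\begin{prop}[Sharp bends]\label{sharp}
If $c^2\le1/3$, then $\La(\Om_\theta)<\La(H)$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the closed convex sector above $\gamma$. Then $\Om_\theta$ is the open unit neighbourhood of $\Sigma$ with the set $\Sigma+(0,1/c)$ removed. Let $R=2/(1+c)$ and $x_0=(0,1/c-R)\in\Sigma$. We have
\[
\dist(x_0,\gamma)=1-cR=R-1,\qquad\qquad\dist\big(x_0,\Sigma+(0,1/c)\big)=R.
\]
So the disk of centre $x_0$ and radius $R$ is contained in $\Om_\theta$. Its buckling eigenvalue is $j_{1,1}^2/R^2$, where $j_{1,1}=3.8317\ldots$ is the first positive zero of $J_1$. By domain monotonicity and \eqref{numbers},
\[
\La(\Om_\theta)\le\frac{j_{1,1}^2(1+c)^2}4\le\frac{14.69}4\Big(1+\frac1{\sqrt3}\Big)^2<9.14<\La(H).\qedhere
\]
\end{proof}

Together, the two ranges cover all angles.

\begin{proof}[Proof of Theorem~\ref{mainB}]
By Remark~\ref{stokes} it suffices to consider buckling. If $c^2\ge1/3$, Propositions~\ref{corner} and \ref{moderate} give $Q(v_L^+)<0$ for large $L$. If $c^2\le1/3$, Proposition~\ref{sharp} applies. In both cases $\La(\Om)\le\La(\Om_\theta)<\La(H)$. By Lemma~\ref{essential}, $\La(\Om)$ is an isolated eigenvalue of finite multiplicity.

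If $\theta\le\pi/4$, then also $Q(v_L^-)<0$ for large $L$. The functions $v_L^+$ and $v_L^-$ have opposite parity in $x_1$, so they are orthogonal for $Q$, and $Q$ is negative definite on their span. The min--max principle gives two eigenvalues below $\La(H)$.
\end{proof}

The proof uses the straight arms in an essential way, through the change of variables \eqref{jacobian}. It does not cover smooth bends.

\begin{open}
Does the Stokes operator have an eigenvalue below $\La(H)$ in every smooth strip of width $2$ that is not straight, but is straight outside a bounded set? In a broken strip, are there at least two such eigenvalues for every $\theta\in(0,\pi)$?
\end{open}

\end{document}
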